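\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Discordant voting on expanders and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discordant voting each vertex of a graph is red or blue, and each step recolours one end of an edge whose ends disagree. On the complete graph the push, oblivious and pull rules reach consensus in $\Theta(n\log n)$, $n^2/4$ and $\Theta(2^n)$ expected steps, but on other graphs this ordering can fail. We prove that it holds on every sufficiently good expander, even one of constant degree, and we find the leading constants. The worst-case expected time is $(1/4\pm\eps)n\log n$ for push and $(2\pm\eps)^n$ for pull. This covers random regular graphs of large fixed degree, and $G(n,p)$ with $np\gg\log n$. Push also elects the majority from a random colouring with a lead of $n^{1/2+\eps}$. A constant spectral gap is not enough: push can take exponential time when the second eigenvalue is arbitrarily close to $1/\sqrt2$. The main step shows that push breaks a tie quickly, by proving exponential growth of the geometric mean of the influences of the vertices.
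\end{abstract}

\section{Introduction}

A voting process is a local rule by which the vertices of a graph try to agree on one opinion. Such rules are used as models of social influence and as protocols for distributed consensus. One wants to know how long agreement takes, and which opinion wins.

In \emph{discordant voting} there are two opinions, red and blue. An edge is discordant if its ends have different colours, and a vertex is discordant if it lies on such an edge. There are three natural ways to make a step.
\begin{quote}
\emph{Push:} A random discordant vertex gives its colour to a random neighbour of the other colour.\\
\emph{Pull:} A random discordant vertex takes the other colour.\\
\emph{Oblivious:} A random end of a random discordant edge takes the colour of the other end.
\end{quote}

Updating along discordant edges comes from models in which opinions and friendships evolve together; see Holme and Newman \cite{HN}, Durrett et al.\ \cite{Durrett}, and Basu and Sly \cite{BS}. Cooper, Dyer, Frieze and Rivera \cite{CDFR} began the study of the three rules on a fixed graph. They observed that the oblivious rule does not depend on the graph at all.

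\begin{remark}[\cite{CDFR}]
Under the oblivious rule the number of red vertices is a simple random walk. On any connected $n$-vertex graph with $r$ red vertices, the number $T$ of steps to consensus has $\E T=r(n-r)$.
\end{remark}

For the complete graph $K_n$, started half red and half blue, they proved that push takes $\Theta(n\log n)$ expected steps and pull takes $\Theta(2^n)$. This led them to ask whether push is always the fastest rule and pull the slowest. They found that it is not so. Pull beats push on the star and the double star, and both rules are exponentially slow on the barbell. Later, Cooper and Rivera \cite{CR} analysed mixtures of push and pull on $K_n$, and Pongr\'acz \cite{Pon} obtained sharp asymptotics for the cycle. These results concern particular, highly symmetric graphs. They leave open what happens on a typical graph, and whether any sparse graph behaves like $K_n$.

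We answer both questions. Let $A$ be the adjacency matrix of a simple graph on $n$ vertices, and let $d_v$ be the degree of $v$. Call the graph a \emph{$\lambda$-expander} if, for some $d>0$,
\begin{itemize}
\item[(E1)] $|d_v-d|\le\lambda d$ for every vertex $v$;
\item[(E2)] $|d_v-d|\le d^{2/3}$ for all but at most $n/d^2$ vertices;
\item[(E3)] the matrix $A/d-\one\one^{\mathsf T}/n$ has spectral norm at most $\lambda$.
\end{itemize}
For a $d$-regular graph this says only that the non-trivial eigenvalues of the transition matrix lie in $[-\lambda,\lambda]$. The degree may be a constant, or may grow with $n$ at any rate.

\begin{theorem}\label{push}
For every $\eps>0$ there is $\lambda>0$ such that the following holds on every $\lambda$-expander with $n$ sufficiently large. From every initial colouring,
\[
\E T(\text{Push})\le(1/4+\eps)\,n\log n .
\]
There is an initial colouring, with colour classes differing in size by at most one, for which $\E T(\text{Push})\ge(1/4-\eps)\,n\log n$.
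\end{theorem}

The same method shows that push computes the majority of a random colouring, even when the lead is small.

\begin{theorem}\label{major}
For every $\eps>0$ there is $\lambda>0$ such that the following holds on $\lambda$-expanders. If the vertices are initially red independently with probability $p\ge 1/2+n^{-1/2+\eps}$, then push voting ends with all vertices red with probability $1-o(1)$.
\end{theorem}

The exponent $1/2$ is best possible. When $p=1/2+o(n^{-1/2})$, the initial colouring is within $o(1)$ of uniform in total variation.

\begin{theorem}\label{pull}
For every $\eps\in(0,1)$ there is $\lambda>0$ such that the following holds on every $\lambda$-expander with $n$ sufficiently large. From every initial colouring that uses both colours,
\[
(2-\eps)^n\le\E T(\text{Pull})\le(2+\eps)^n .
\]
\end{theorem}

These theorems apply to random graphs. Friedman \cite{Fri} proved that, for fixed $d\ge3$, the non-trivial adjacency eigenvalues of a random $d$-regular graph are at most $2\sqrt{d-1}+o(1)$ in absolute value with high probability. Such a graph is therefore a $(2/\sqrt d)$-expander. For $G(n,p)$ with $np/\log n\to\infty$, take $d=np$. Then (E1) and (E2) follow from the Chernoff bound. Also $\|A-\E A\|=O(\sqrt{np})$ with high probability \cite[Theorem 5.2]{LR}, which gives (E3). So $G(n,p)$ is a $\lambda$-expander with high probability, for every fixed $\lambda>0$.

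For ordinary asynchronous voting, any constant spectral gap gives $O(n^2)$ steps on a regular graph (see \cite{CDFR}). One might hope that any constant gap is also enough in Theorem~\ref{push}. This is false.

\begin{theorem}\label{layer}
For every $\lambda>1/\sqrt2$ there are arbitrarily large regular $\lambda$-expanders, with colourings that are half red and half blue, for which $\E T(\text{Push})=e^{\Omega(n)}$.
\end{theorem}

Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Push & Oblivious & Pull\\
\hline\hline
$K_n$ \cite{CDFR} & $\Theta(n\log n)$ & $n^2/4$ & $\Theta(2^n)$\\
\hline
$\lambda$-expander, $\lambda\le\lambda(\eps)$ & $(\frac14\pm\eps)n\log n$ & $n^2/4$ & $(2\pm\eps)^n$\\
\hline
Random $d$-regular, fixed $d\ge d(\eps)$ & $(\frac14\pm\eps)n\log n$ & $n^2/4$ & $(2\pm\eps)^n$\\
\hline
$G(n,p)$, $np\gg\log n$ & $(\frac14+o(1))n\log n$ & $n^2/4$ & $(2+o(1))^n$\\
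\hline
\end{tabular}
\caption{Largest expected time to consensus over colourings with $n/2$ red vertices.}\label{tab}
\end{table}

The difficulty lies in the upper bound of Theorem~\ref{push}. Under push, the number of red vertices is driven by the difference between the numbers of discordant red and discordant blue vertices. On $K_n$ this is just the lead of red over blue, so the process is a one-dimensional chain. On a graph of bounded degree, a positive fraction of the vertices can fail to be discordant. The drift can then differ from the lead by an amount of order $n$, in either direction, while a tie has to be broken by fluctuations of order $\sqrt n$. Counting arguments therefore do not exclude an exponentially long stay near a tie.

The same obstacle appears for other rules that favour the majority. For two-sample voting on expanders of bounded degree, Cooper, Els\"asser and Radzik \cite{CER} assume an initial lead that is linear in $n$. Shimizu and Shiraga \cite{SS} treat arbitrary colourings for a class of such rules, but need $\lambda=O(n^{-1/4})$, which forces degree $\Omega(\sqrt n)$.

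We do not estimate the drift near a tie. We study instead the \emph{influence} of a vertex, which is the effect of its present colour on the expected number of red vertices at a later time. While the process stays near a tie, the geometric mean of the influences grows at almost the same exponential rate as on $K_n$. A variance bound prevents it from growing much beyond $\sqrt n$, so the tie must break. Commuting a gradient with the generator, and bounding it by a variance, are standard semigroup techniques \cite{BGL}. The use of a logarithmic average to bound a growth rate goes back to Donsker and Varadhan \cite{DV}.

We do not find the critical value of $\lambda$, and the value our proof gives is very small. In particular, random regular graphs of small degree remain open.

\subsection*{The discordant voting model}

A colouring of $G=(V,E)$ is a vector $\xi\in\{0,1\}^V$, where $1$ means red. Let $R$ and $B$ be the numbers of red and blue vertices, and put $\rho=R/n$. Let $D_R$ and $D_B$ be the numbers of discordant red and discordant blue vertices. Let $k_v$ be the number of neighbours of $v$ whose colour differs from that of $v$. The colouring obtained from $\xi$ by changing the colour of $v$ is $\xi^v$.

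A step of push or pull chooses $w$ uniformly from the discordant vertices. Pull changes the colour of $w$. Push changes the colour of a uniformly chosen one of the $k_w$ neighbours that disagree with $w$. The process stops after $T$ steps, when all vertices have the same colour. Logarithms are natural.

\subsection*{Structure of the paper}

Section~\ref{tools} compares the two processes with biased walks on the line. As in \cite{CDFR}, this handles pull voting, and push voting away from a tie. Section~\ref{secpush} contains the main argument, and proves Theorems~\ref{push} and~\ref{major}. Theorem~\ref{pull} is proved in Section~\ref{secpull}, and Theorem~\ref{layer} in Section~\ref{seclayer}.

\section{Expanders and biased walks}\label{tools}

Until Section~\ref{seclayer}, $G$ is a $\lambda$-expander. We fix a small $\delta\in(0,1/100]$, take $\lambda\le\delta/100$ sufficiently small in terms of $\delta$, and take $n$ sufficiently large. The notation $O(\cdot)$ hides absolute constants, and $C$ denotes constants that depend only on $\delta$.

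For $x\in\mathbb R^V$, let $\bar x$ be its mean and let $\|x\|_m=(\frac1n\sum_v|x_v|^m)^{1/m}$. Put $Px=Ax/d$ and $Qx=Px-\bar x\one$. The row and column sums of $P$ are at most $2$. Also $Q$ has norm at most $\lambda$ on $\ell^2$ and at most $3$ on $\ell^\infty$. By the Riesz--Thorin theorem,
\begin{equation}\label{RT}
\|Px\|_m\le2\|x\|_m,\qquad\|Qx\|_m\le3\lambda^{2/m}\|x\|_m\qquad(m\ge2).
\end{equation}
By (E1), $d\le2n$. If $d\le n/2$, then considering one column of $Q$ gives $\lambda^2\ge d_v(1/d-1/n)^2\ge1/(8d)$. We may therefore assume that $d$ is as large as we wish in terms of $\delta$.

The lower bound in the next lemma is Tanner's argument \cite{Tan}.

\begin{lemma}\label{odds}
If $B=\beta n$ with $0<\beta\le1/2$, then $D_B>0$ and
\[
\frac{1-\beta-4\lambda}{\beta+2\lambda}\le\frac{D_R}{D_B}\le\frac{1-\beta}{(1-\lambda)\beta}.
\]
\end{lemma}

\begin{proof}
Let $x$ be the indicator of the blue vertices, so $\|Qx\|_2\le\lambda\sqrt\beta$. A blue vertex $v$ that is not discordant has $(Qx)_v=d_v/d-\beta\ge1/3$. There are at most $9\lambda^2B\le\lambda B$ such vertices. Hence $D_B\ge(1-\lambda)B$, and the upper bound follows from $D_R\le n-B$.

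Next, $\|Px\|_1\ge(1-\lambda)\beta$ and $\|Px\|_2\le\beta+\lambda\sqrt\beta$. By Cauchy--Schwarz, the number of vertices with a blue neighbour is at least
\[
n\,\frac{\|Px\|_1^2}{\|Px\|_2^2}\ge B\,\frac{(1-\lambda)^2}{(\sqrt\beta+\lambda)^2}\ge B\,\frac{1-2\lambda}{\beta+2\lambda}.
\]
All but at most $B$ of these are discordant red vertices, and $D_B\le B$.
\end{proof}

In particular $G$ is connected, so $\E T$ is finite for both rules.

\begin{lemma}\label{finish}
Start push voting with $|\rho-1/2|\ge\delta/4$. Run it until either consensus is reached or $|\rho-1/2|$ has fallen by $\delta/8$ from its initial value. This takes at most $Cn$ expected steps, and the second outcome has probability $o(1)$.
\end{lemma}

\begin{proof}
Suppose blue is the minority. A step decreases $B$ if a red vertex is chosen, and increases $B$ otherwise. While $B\le(1/2-\delta/8)n$, Lemma~\ref{odds} gives $D_R/D_B\ge1+\delta/6$. So $B$ moves by $\pm1$ with a constant downward bias, and both claims are standard gambler's ruin estimates.
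\end{proof}

\section{Push voting on expanders}\label{secpush}

In this section we use continuous time. Each vertex has a Poisson clock of rate $1$, and pushes when its clock rings if it is discordant. The sequence of colourings visited is the push process, and steps occur at rate $D_R+D_B\le n$. Write $\xi_t$ for the colouring at time $t$. Vertex $v$ changes colour at rate
\[
c_v(\xi)=\sum_{w\sim v:\ \xi_w\ne\xi_v}\frac1{k_w},
\]
and the generator is $\cL F(\xi)=\sum_vc_v(\xi)(F(\xi^v)-F(\xi))$. Note that $\sum_vc_v\le n$ and $\cL R=D_R-D_B$.

\subsection*{The influence of a vertex}

Let $F_t(\xi)$ be the expected value of $R$ at time $t$, starting from $\xi$. Put $s_u=1-2\xi_u$. The \emph{influence} of $u$ is
\[
h_t(u,\xi)=s_u\big(F_t(\xi^u)-F_t(\xi)\big).
\]
This is the value of $F_t$ with $u$ red minus its value with $u$ blue. Thus $h_t(u,\xi^u)=h_t(u,\xi)$ and $h_0=1$. For $v\ne u$ define
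\[
q_{uv}=s_us_v\big(c_v(\xi^u)-c_v(\xi)\big),\qquad\kappa_u=c_u(\xi)+c_u(\xi^u).
\]
Let $n_u(v)$ be the number of neighbours of $u$ that have the colour of $v$. Examining each term of $c_v$ gives
\begin{equation}\label{q}
q_{uv}=\frac{1_{u\sim v}}{n_u(v)}+\sum_{w\sim u,\ w\sim v:\ \xi_w\ne\xi_v}\frac1{k_w(k_w\pm1)},
\end{equation}
where the sign is $+$ if $\xi_u=\xi_w$ and $-$ otherwise. So $q_{uv}\ge0$, which says that the process is attractive in the sense of \cite{Lig}.

A neighbour $w$ of $u$ contributes $1/k_w$ to $\kappa_u$ if it disagrees with $u$, and $1/(k_w+1)$ otherwise. Hence
\begin{equation}\label{kappa}
\sum_u\kappa_u\le\sum_w\Big(1+\frac{d_w-k_w}{k_w+1}\Big)=\sum_w\frac{d_w+1}{k_w+1}.
\end{equation}

\begin{lemma}\label{infl}
The influences satisfy $0<h_t\le\min\{n,e^{2t}\}$ and
\begin{equation}\label{ode}
\partial_th_t(u,\xi)=\sum_xc_x(\xi)\big(h_t(u,\xi^x)-h_t(u,\xi)\big)+\sum_{v\ne u}q_{uv}\,h_t(v,\xi^u)-\kappa_u\,h_t(u,\xi).
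\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_tF_t=\cL F_t$, we have
\[
s_u\,\partial_th_t(u,\xi)=\sum_v\Big[c_v(\xi^u)\big(F_t(\xi^{uv})-F_t(\xi^u)\big)-c_v(\xi)\big(F_t(\xi^v)-F_t(\xi)\big)\Big].
\]
The term $v=u$ equals $-s_u\kappa_uh_t(u,\xi)$. A term with $v\ne u$ equals
\[
s_u\,c_v(\xi)\big(h_t(u,\xi^v)-h_t(u,\xi)\big)+s_v\big(c_v(\xi^u)-c_v(\xi)\big)h_t(v,\xi^u).
\]
Multiplying by $s_u$ gives \eqref{ode}.

This is a finite linear system with non-negative off-diagonal coefficients, and $h_0=1$, so $h_t>0$. Its row sums are the values of $\partial_th_t(u,\xi)$ at $t=0$. Such a value is the change in $D_R-D_B$ when $u$ turns from blue to red. The vertex $u$ contributes at most $2$ to this change. Other red vertices can only stop being discordant, and other blue vertices can only become discordant. So every row sum is at most $2$, and $h_t\le e^{2t}$. Finally, $h_t\le n$ because $0\le F_t\le n$.
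\end{proof}

For fixed $t$, the process $F_{t-s}(\xi_s)$, $0\le s\le t$, is a martingale. Computing its quadratic variation gives
\begin{equation}\label{qv}
\E\int_0^t\sum_uc_u(\xi_s)\,h_{t-s}(u,\xi_s)^2\,ds=\E\big(R(\xi_t)-F_t(\xi_0)\big)^2\le n^2 .
\end{equation}

\subsection*{Growth of influence near a tie}

Put $f=Q\xi$ and $g=Q\one$, so that $g_v=d_v/d-1$. Vertex $v$ has $d(\rho+f_v)$ red neighbours and $d(1-\rho-f_v+g_v)$ blue neighbours.

Call a colouring \emph{central} if $|\rho-1/2|\le2\delta$. Call a vertex \emph{typical} if $|f_v|\le\delta$. Since $\|f\|_2\le\lambda$, at most $\delta n$ vertices are atypical. In a central colouring, a typical vertex $v$ has between $(1/2-4\delta)d$ and $(1/2+4\delta)d$ neighbours of each colour. It also has $c_v\ge k_v/((1+\lambda)d)\ge1/3$.

Let $\Gamma(\xi)$ be $2d$ times the fraction of vertices that are atypical. By \eqref{kappa}, every central colouring satisfies
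\begin{equation}\label{kappa2}
\frac1n\sum_u\kappa_u\le2+O(\delta)+\Gamma(\xi).
\end{equation}
Our potential function is the square root of the geometric mean of the influences,
\[
W_t(\xi)=\prod_{u\in V}h_t(u,\xi)^{1/(2n)} .
\]

\begin{lemma}\label{growth}
If $\xi$ is central, then
$\ \partial_tW_t(\xi)-\cL W_t(\xi)\ge\big(1-O(\delta)-\tfrac12\Gamma(\xi)\big)W_t(\xi)$.
\end{lemma}

\begin{proof}
Write $h_u=h_t(u,\xi)$ and $z_{ux}=h_t(u,\xi^x)/h_u$. By \eqref{ode},
\[
2n\,\frac{\partial_tW}{W}=\sum_{u,x}c_x(z_{ux}-1)+\sum_{u\ne v}q_{uv}\,z_{vu}\frac{h_v}{h_u}-\sum_u\kappa_u .
\]
By the AM--GM inequality,
\[
2n\,\frac{\cL W}{W}=2n\sum_xc_x\Big(\prod_uz_{ux}^{1/(2n)}-1\Big)\le2\sum_{u,x}c_x\big(\sqrt{z_{ux}}-1\big).
\]
Subtract, use $z-1-2(\sqrt z-1)=(\sqrt z-1)^2$, and rename the indices in the first sum. This gives
\begin{equation}\label{main}
2n\,\frac{\partial_tW-\cL W}{W}\ge\sum_{u\ne v}\Big[c_u\big(\sqrt{z_{vu}}-1\big)^2+q_{uv}\frac{h_v}{h_u}\,z_{vu}\Big]-\sum_u\kappa_u .
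\end{equation}

We bound the first sum by packing short directed cycles under the weights $q_{uv}$. Let $\ell=(1/2+5\delta)d$. Consider every ordered path $uwv$ of three distinct typical vertices with $\xi_v\ne\xi_w$.
\begin{itemize}
\item[(A)] If $\xi_u\ne\xi_w$, put weight $\ell^{-2}$ on the arc $(u,v)$.
\item[(B)] If $\xi_u=\xi_w$, put weight $\ell^{-2}$ on each of the arcs $(u,v)$, $(v,w)$ and $(w,u)$.
\end{itemize}
Let $\tilde q_{uv}$ be the total weight on the arc $(u,v)$. A path of kind (A) and its reverse form a 2-cycle, and a path of kind (B) gives a 3-cycle. So $\tilde q$ is a non-negative combination of 2-cycles and 3-cycles.

We check that $\tilde q\le q$. The weight that the path $uwv$ puts on $(u,v)$ is at most the term of $w$ in \eqref{q}, because $k_w+1\le\ell$. A discordant arc $(v,w)$ is the second arc in (B) for at most $\ell$ choices of $u$. A concordant arc $(w,u)$ is the third arc in (B) for at most $\ell$ choices of $v$. In either case the arc receives at most $1/\ell$ in this role, which is at most the first term of \eqref{q}. The same count shows that every $\tilde q_{uv}$ is $O(1/d)$.

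Each typical vertex is the middle of at least $(1/4-O(\delta))d^2$ paths with the colour pattern of (A), and the same holds for (B). Only $O(\delta nd^2)$ paths contain an atypical vertex. Therefore
\begin{equation}\label{mass}
\sum_{u\ne v}\tilde q_{uv}\ge(1+3)\big(\tfrac14-O(\delta)\big)\frac{nd^2}{\ell^2}\ge(4-O(\delta))\,n .
\end{equation}

For $c>0$, $a\ge0$ and real $y$ we have $c(y-1)^2+ay^2\ge ca/(c+a)\ge a(1-a/c)$. Apply this in \eqref{main} to each arc with $\tilde q_{uv}>0$, taking $c=c_u\ge1/3$ and $a=\tilde q_{uv}\min\{h_v/h_u,3\}$. The first sum in \eqref{main} is then at least
\[
(1-O(1/d))\sum_{u\ne v}\tilde q_{uv}\min\{h_v/h_u,\,3\}.
\]
Around a cycle of length $j\le3$, the ratios $h_v/h_u$ have product $1$. Their truncations at $3$ sum to at least $j$: either one of them equals $3$, or AM--GM applies. So the last sum is at least $\sum\tilde q_{uv}$. Combining this with \eqref{mass} and \eqref{kappa2} proves the lemma.
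\end{proof}

\subsection*{Atypical vertices}

Expansion alone gives only $\Gamma\le2d\lambda^2/\delta^2$, which is large. We show next that the dynamics make $\Gamma$ small. Let $\tau$ be the first time at which the colouring is not central.

We use the following moment bound, which follows by integrating Freedman's inequality (\cite{Fre}; see \cite{vdG} for continuous time). If a martingale starts at $0$, has jumps of size at most $b$, and has predictable quadratic variation at most $v$, then its $m$th absolute moment is at most $C_m(v^{m/2}+b^m)$.

\begin{lemma}\label{heal}
From any initial colouring, $\E[\Gamma(\xi_t)1_{\tau>t}]\le\delta^2$ for all $t\ge\delta\log n$. If the initial colours are independent and identically distributed, this holds for all $t\ge0$.
\end{lemma}

\begin{proof}
Fix an even integer $m$ with $4/\delta\le m\le5/\delta$. Write $f(t)=Q\xi_t$, and put
\[
\phi(t)=\big(\E\big[\|f(t)\|_m^m\,1_{\tau>t}\big]\big)^{1/m}.
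\]
The fraction of atypical vertices is at most $\|f\|_m^m/\delta^m$. As $d$ is large, it suffices to prove that $\phi(t)\le Cd^{-2/m}$ for the stated values of $t$. Note that (E1) and (E2) give $\|g\|_m^m\le d^{-m/3}+d^{-2}\le2d^{-2}$.

Fix $t$, and let $\phi^*$ be the supremum of $\phi$ on $[t,t+1]$. We claim that
\begin{equation}\label{contract}
\phi(t+s)\le e^{-2s}\phi(t)+\tfrac1{10}\phi^*+Cd^{-2/m}\qquad(0\le s\le1).
\end{equation}
Given this, $\phi^*\le\frac{10}9\phi(t)+Cd^{-2/m}$, and so $\phi(t+1)\le\frac12\phi(t)+Cd^{-2/m}$. Iterating,
\[
\phi(t)\le C\big(2^{-t}\phi(0)+d^{-2/m}\big)\qquad(t\ge0).
\]
We always have $\phi(0)\le3$, and for $t\ge\delta\log n$ we have $2^{-mt}\le n^{-2}\le4d^{-2}$. If the initial colours are independent with mean $p$, then $f(0)=pg+Q(\xi_0-p\one)$, and the moment bound gives $\phi(0)\le Cd^{-2/m}$. So \eqref{contract} implies the lemma.

To prove \eqref{contract}, measure time from $t$ and consider only times before $\tau$. Call a push \emph{regular} if the vertex that pushes is typical. Regular pushes turn $u$ red at rate $(1-\xi_u)a_u$ and blue at rate $\xi_ub_u$, where
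\[
a_u=\sum_{\text{typical }w\sim u}\frac{\xi_w}{d(1-\rho-f_w+g_w)},\qquad
b_u=\sum_{\text{typical }w\sim u}\frac{1-\xi_w}{d(\rho+f_w)} .
\]
Both are at most $3$. Put $a=\rho/(1-\rho)$ and $b=1/a$, and define $e_u$ by
\[
(1-\xi_u)a_u-\xi_ub_u=a-(a+b)\xi_u+e_u .
\]
Then $|e_u|\le|a_u-a|+|b_u-b|=O(1)$. We also need a finer bound. Replacing the denominator of a typical $w$ by $d(1-\rho)$ or $d\rho$ changes its term by $O((|f_w|+|g_w|)/d)$. Including an atypical $w$ adds $O(1/d)=O(|f_w|/(\delta d))$. After these changes the two sums are $(\rho+f_u)/(1-\rho)$ and $(1-\rho-f_u+g_u)/\rho$. Hence, by \eqref{RT},
\begin{equation}\label{err}
\|e\|_m\le C\,\big\|\,|f|+|g|+P|f|+P|g|\,\big\|_m\le C\big(\|f\|_m+\|g\|_m\big).
\end{equation}

Let $\sigma_u$ be the first time that $u$ is recoloured by a push that is not regular. Let $M_u$ be the sum of the changes in $\xi_u$ caused by regular pushes, minus its compensator, stopped at $\sigma_u\wedge\tau$. Put $X_u(s)=\int_0^se^{-2(s-r)}\,dM_u(r)$, and define $Z_u(s)$ by
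\begin{equation}\label{duh}
\xi_u(s)=e^{-2s}\xi_u(0)+\int_0^se^{-2(s-r)}\big[a-(a+b-2)\xi_u+e_u\big]\,dr+X_u(s)+Z_u(s).
\end{equation}
Variation of constants shows that $Z_u(s)=0$ for $s<\sigma_u$. For such $s$, \eqref{duh} then shows that $X_u(s)=O(1)$. The martingale $M_u$ does not jump at $\sigma_u$, and $X_u$ only decays afterwards. Hence $|Z_u(s)|\le O(1)\cdot1_{\sigma_u\le s}$.

Applying $Q$ to \eqref{duh} gives
\[
f(s)=e^{-2s}f(0)+\int_0^se^{-2(s-r)}\big[ag-(a+b-2)f+Qe\big]\,dr+QX(s)+QZ(s).
\]
We estimate the terms in the norm $(\E[\|\cdot\|_m^m1_{\tau>s}])^{1/m}$, using Minkowski's inequality.
\begin{itemize}
\item In a central colouring, $0\le a+b-2=(2\rho-1)^2/(\rho(1-\rho))\le1/100$. By \eqref{RT} and \eqref{err}, the integral contributes at most $(1/100+C\lambda^{2/m})\phi^*+Cd^{-2/m}$.
\item The martingales $M_u$ never jump together. So each coordinate of $QX(s)$ is the final value of a martingale with jumps $O(1/d)$ and predictable quadratic variation $O(1/d)$. This term contributes at most $Cd^{-1/2}$.
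\item Pushes that are not regular occur at a rate no greater than the number of atypical vertices. So the expected fraction of $u$ with $\sigma_u\le s<\tau$ is at most $(\phi^*/\delta)^m$. By \eqref{RT}, the term $QZ(s)$ contributes at most $C\lambda^{2/m}\phi^*$.
\end{itemize}
For $\lambda$ sufficiently small, these bounds add up to \eqref{contract}.
\end{proof}

\begin{lemma}\label{key}
From any initial colouring, for $\delta\log n\le s<t$,
\[
\E\big[W_{t-s}(\xi_s)1_{\tau>s}\big]\ge\big(\Pr(\tau>t)-\delta\big)\,e^{(1-O(\delta))(t-s)} .
\]
If the initial colours are independent and identically distributed, this holds for $0\le s<t$.
\end{lemma}

\begin{proof}
Let $\gamma(\xi)=1-O(\delta)-\Gamma(\xi)/2$ be the rate in Lemma~\ref{growth}. By that lemma,
\[
1_{\tau>r}\,W_{t-r}(\xi_r)\exp\int_s^r\gamma(\xi_y)\,dy\qquad(s\le r\le t)
\]
is a supermartingale. Since $W_0=1$,
\[
\E\big[W_{t-s}(\xi_s)1_{\tau>s}\big]\ge\E\Big[1_{\tau>t}\exp\int_s^t\gamma(\xi_y)\,dy\Big].
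\]
By Lemma~\ref{heal} and Markov's inequality, the event that $\tau>t$ and $\int_s^t\Gamma(\xi_y)\,dy>\delta(t-s)$ has probability at most $\delta$.
\end{proof}

\subsection*{Upper bound}

Let $t_0=\delta\log n$ and $t_1=t_0+1+(1/4+C_0\delta)\log n$, where $C_0$ is a large absolute constant. Start from any colouring. By \eqref{qv}, there is an $s\in[t_0,t_0+1]$ with
\[
\E\sum_uc_u(\xi_s)\,h_{t_1-s}(u,\xi_s)^2\le n^2 .
\]
In a central colouring, use $h_u\le n$ for the at most $\delta n$ atypical vertices. Then apply AM--GM, with the value $1$ in place of $h_u$ for these vertices. As $c_u\ge1/3$ for typical $u$, we get
\[
W^4=\prod_uh_u^{2/n}\le n^{2\delta}\Big(1+\frac3n\sum_uc_uh_u^2\Big).
\]
By Jensen's inequality, $\E[W_{t_1-s}(\xi_s)1_{\tau>s}]\le2n^{1/4+\delta}$. Lemma~\ref{key} now gives
\[
\Pr(\tau>t_1)\le\delta+2n^{1/4+\delta}\,e^{-(1-O(\delta))(1/4+C_0\delta)\log n}\le2\delta .
\]

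Let $E^*$ be the largest value of $\E T$ over all initial colourings. The expected number of steps before time $\tau\wedge t_1$ is at most $nt_1$. If $\tau\le t_1$, apply Lemma~\ref{finish} at time $\tau$. Restarting whenever consensus has not been reached, we obtain
\[
E^*\le nt_1+Cn+(2\delta+o(1))E^* .
\]
Thus $E^*\le(1/4+O(\delta))\,n\log n$, which is the upper bound in Theorem~\ref{push}.

\subsection*{Lower bound}

Split the vertices into pairs, with one vertex left over if $n$ is odd. In each pair, independently, make a uniformly chosen vertex red and the other blue. Give any leftover vertex a uniformly random colour. Then $|R-B|\le1$ initially, and $\E R(\xi_t)=n/2$ for all $t$ by symmetry.

By Lemma~\ref{infl}, changing one of these independent choices changes $F_t(\xi_0)$ by at most $e^{2t}$. The Efron--Stein inequality \cite{ES} gives $\Var F_t(\xi_0)\le ne^{4t}/4$. The left side of \eqref{qv} is at most $\int_0^tne^{4(t-s)}\,ds\le ne^{4t}/4$. Hence
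\begin{equation}\label{var}
\Var R(\xi_t)\le ne^{4t}.
\end{equation}
The same proof gives \eqref{var} when the initial colours are independent.

Let $t_2=(1/4-\delta)\log n$. By Chebyshev's inequality, $\xi_t$ is central with probability $1-o(1)$, uniformly for $t\le t_2$. In a central colouring every typical vertex is discordant. Therefore
\[
\E T\ge\int_0^{t_2}\E\big[D_R(\xi_t)+D_B(\xi_t)\big]\,dt\ge(1-\delta-o(1))\,nt_2\ge(1/4-2\delta)\,n\log n .
\]
This is an average over initial colourings with $|R-B|\le1$, so one of them attains the bound. Theorem~\ref{push} follows on taking $\delta$ small in terms of $\eps$. \qed

\subsection*{The majority wins}

Let each vertex be red independently with probability $p$, and put $\mu(p)=\E R(\xi_{t_2})/n$. Then $\mu(1/2)=1/2$. Differentiating in $p$ and using AM--GM,
\[
\mu'(p)=\frac1n\sum_u\E\,h_{t_2}(u,\xi_0)\ge\E\,W_{t_2}(\xi_0)^2\ge\big(\E\,W_{t_2}(\xi_0)\big)^2>0 .
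\]
By \eqref{var}, the red fraction at time $t_2$ is $\mu(p)+o(1)$ with probability $1-o(1)$, uniformly in $p$.

Suppose that $1/2\le\mu(p)\le1/2+\delta/2$. Then $|\rho-1/2|\le\delta$ at time $t_2$ with probability $1-o(1)$. By Lemma~\ref{finish}, the probability of returning to this range after time $\tau$ is $o(1)$. So $\Pr(\tau>t_2)=1-o(1)$. Lemma~\ref{key} with $s=0$ then gives
\[
\mu'(p)\ge\tfrac14e^{(2-O(\delta))t_2}\ge n^{1/2-O(\delta)} .
\]
Consequently $\mu(p)\ge1/2+\delta/2$ for all $p\ge1/2+n^{-1/2+\eps}$, provided $\delta$ is small in terms of $\eps$. For such $p$ we have $\rho\ge1/2+\delta/4$ at time $t_2$ with probability $1-o(1)$. By Lemma~\ref{finish}, red then wins with probability $1-o(1)$. This proves Theorem~\ref{major}. \qed

\section{Pull voting on expanders}\label{secpull}

We return to discrete time. Let $Y=\min\{R,B\}$ and $N=\lfloor n/2\rfloor$. If $Y=i$ with $0<i<N$, then $Y$ increases exactly when the chosen vertex has the majority colour. By Lemma~\ref{odds}, the odds of an increase lie between
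\[
\theta_i=\frac{1-i/n-4\lambda}{i/n+2\lambda}\qquad\text{and}\qquad\theta'_i=\frac{n-i}{(1-\lambda)\,i}.
\]

\subsection*{Lower bound}

Put $w_j=\prod_{i=1}^j\theta_i^{-1}$ and $\psi(i)=\sum_{j=0}^{i-1}w_j$. Then $\psi(Y)$ is a submartingale while $0<Y<N$. Since $\theta_i\ge1-12\lambda$, we have $1\le\psi(N)\le N(1-12\lambda)^{-n}$.

By optional stopping, from any $Y\ge1$ the process reaches $N$ before $0$ with probability at least $1/\psi(N)$. From $Y=N-1$, it reaches $0$ before $N$ with probability at most $w_{N-1}/\psi(N)\le w_{N-1}$. So once $Y=N$, the expected number of further steps is at least $1/w_{N-1}$. Hence $\E T\ge(1-12\lambda)^n/(Nw_{N-1})$. As $n\to\infty$,
\[
\frac1n\log\frac1{w_{N-1}}\longrightarrow\int_0^{1/2}\log\frac{1-x-4\lambda}{x+2\lambda}\,dx,
\]
and this integral tends to $\log2$ as $\lambda\to0$. So $\E T\ge(2-\eps)^n$ when $\lambda$ is small.

\subsection*{Upper bound}

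When $Y=N$, it cannot increase, and by Lemma~\ref{odds} it decreases with probability at least $1/3$. Define $u_N=3$, and $u_i=1+\theta'_i(1+u_{i+1})$ for $1\le i<N$. With these values, $\sum_{i=1}^Yu_i$ decreases by at least $1$ in expectation at every step. Hence $\E T\le\sum_{i=1}^Nu_i$. As each $\theta'_i\ge1$, induction gives
\[
u_i\le(2N+2)\prod_{j=1}^{N-1}\theta'_j\le(2N+2)(1-\lambda)^{-n}\binom{n-1}{N-1}.
\]
So $\E T\le n^2(1-\lambda)^{-n}2^n\le(2+\eps)^n$ when $\lambda$ is small. This proves Theorem~\ref{pull}. \qed

\section{Push voting on a four-layer graph}\label{seclayer}

As on the double star and barbell of \cite{CDFR}, we arrange for each half of the graph to remove intruders faster than they arrive.

Fix a small $\eta>0$. Let $b$ be large, and put $a=\lceil(1+\eta)b\rceil$. Take outer layers $U_1,U_2$ of size $a$ and inner layers $I_1,I_2$ of size $b$. Make each $U_j$ a clique, and join it completely to $I_j$. Join $I_1$ completely to $I_2$, except for one perfect matching. The graph has $n=2(a+b)$ vertices, and is regular of degree $d=a+b-1$.

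On vectors that sum to zero on each layer, the adjacency matrix has eigenvalues $\pm1$. The remaining eigenvalues are those of
\[
\begin{pmatrix}a-1&b\\a&b-1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}a-1&b\\a&1-b\end{pmatrix}.
\]
The first matrix has eigenvalues $d$ and $-1$. The eigenvalues of the second, divided by $d$, tend to $\pm1/\sqrt2$ as $b\to\infty$ and $\eta\to0$. So for any $\lambda>1/\sqrt2$, the graph is a $\lambda$-expander when $\eta$ is small and $b$ is large.

Start with $U_1\cup I_1$ red and $U_2\cup I_2$ blue. Let $S$ be the number of blue vertices in $U_1\cup I_1$, and suppose that $1\le S\le\eta b/4$. Every red vertex of $U_1$ is then discordant, and a push by any of them decreases $S$. There are at least $a-S$ such vertices. A push can increase $S$ only if it is made by a vertex of $I_2$ or by a blue vertex of $U_1\cup I_1$. There are at most $b+S$ of these. So a step that changes $S$ decreases it with odds at least
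\[
\frac{a-S}{b+S}\ge1+\frac\eta3 .
\]
By the gambler's ruin estimate, each excursion of $S$ from $0$ exceeds $\eta b/4$ with probability $e^{-\Omega(n)}$. The same holds for the number of red vertices in $U_2\cup I_2$. Consensus requires one of these two numbers to exceed $\eta b/4$, and each excursion takes at least one step. Hence $\E T=e^{\Omega(n)}$, which proves Theorem~\ref{layer}. \qed

\end{document}
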